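\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Highly non-degenerate Kuznetsov-Ma solitons of $N$-component Manakov equations and their bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many Kuznetsov-Ma solitons (KMSs) of the focusing $N$-component Manakov equations can have the same propagation period on one plane wave. Pairs of such non-degenerate KMSs are known for two components with equal amplitudes. For arbitrary amplitudes and distinct wavenumbers, we prove that the number never exceeds $N^2$, and that it is at least $N$ for all but finitely many periods. We construct backgrounds on which it is at least $N+2\lfloor N(N+2)/8\rfloor$. The maximum therefore grows quadratically with $N$, and for two components it is exactly four. For two equal amplitudes, we give the complete existence diagram in analytic form. If the KMSs also share their width or their velocity, the maximum is exactly $N$. In the latter case, they form strictly periodic bound states.
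\end{abstract}

\maketitle

\section{Introduction}

A localized wave placed on a plane wave exchanges energy with it and oscillates. Such waves, called breathers, are widely used to describe modulation instability and extreme events in optics and in water waves \cite{Dudley}. The earliest example is the Kuznetsov-Ma soliton (KMS) of the nonlinear Schr\"odinger equation (NLSE) \cite{Kuz,Ma}, which has been observed in optical fibres \cite{Kibler}. In the scalar NLSE, the background and the period determine the KMS up to translations.

Coupled waves governed by the Manakov equations \cite{Manakov} have more freedom. On zero background, they form non-degenerate bright solitons \cite{Stalin}. On a plane wave, breather solutions are known for any number of components \cite{LZ}. Che, Chen, Liu, Zhao and Akhmediev \cite{Che} discovered that the period no longer determines a vector KMS. For two components with equal amplitudes and a sufficiently large relative wavenumber, they found two KMSs with different eigenvalues and a common period. These non-degenerate KMSs have equal widths and opposite velocities.

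Later work treated the defocusing equations with two and three components \cite{Che23}, models beyond the Manakov system \cite{Pan}, and the coupled Fokas-Lenells equations with unequal amplitudes \cite{Dong}. To our knowledge, these studies compare eigenvalues at a fixed width, and the number of KMSs that can share a period has not been determined even for two components. A related question concerns breathers that travel together. Gelash and Raskovalov \cite{GR} obtained such vector molecules on a background with a single wavenumber. Their molecules are generally quasi-periodic, and they left the construction of periodic ones open.

In this work, we fix the period and let the width vary. We find that the two-component system studied in Ref.~\cite{Che} supports four KMSs with one period, and that no two-component background supports more. For $N$ components, there are at most $N$ KMSs of a given width, but the maximal number with a given period is of order $N^2$. We also construct periodic bound states of $N$ KMSs with arbitrarily prescribed admissible widths. All results are analytic.

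\section{Manakov equations, their KMS solutions and the order of non-degeneracy}\label{sec2}

We consider the focusing equations
\begin{equation}\label{eq1}
i\psi^{(j)}_t+\frac12\psi^{(j)}_{xx}+\sum_{l=1}^N|\psi^{(l)}|^2\psi^{(j)}=0,
\end{equation}
where $j=1,\dots,N$, and the plane wave
\begin{equation}\label{pw}
\psi_0^{(j)}=a_j\exp\{i[\beta_jx+(\bm a^2-\beta_j^2/2)t]\},
\end{equation}
where $\bm a^2=\sum_ja_j^2$. Throughout, $a_j>0$ and the real wavenumbers $\beta_j$ are distinct. Background components with equal wavenumbers can be merged by a unitary rotation.

The spectral parameter is related to the eigenvalue $\chi=\chi_r+i\chi_i$ by
\begin{equation}\label{lam}
\lambda(\chi)=\chi-\sum_{j=1}^N\frac{a_j^2}{\chi+\beta_j}.
\end{equation}
This function preserves the sign of the imaginary part:
\begin{equation}\label{sign}
{\rm Im}\,\lambda(\chi)=\chi_i\Big(1+\sum_j\frac{a_j^2}{|\chi+\beta_j|^2}\Big).
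\end{equation}
A KMS is generated by two eigenvalues $\chi$ and $\tilde\chi=\chi+i\alpha$, with $\alpha>0$, such that $\lambda(\chi)=\lambda(\tilde\chi)$. Equivalently,
\begin{equation}\label{eig}
1+\sum_{j=1}^N\frac{a_j^2}{(\chi+\beta_j)(\chi+i\alpha+\beta_j)}=0.
\end{equation}
The fundamental solution \cite{LZ,Che}, verified in Appendix~\ref{A}, is
\begin{equation}\label{kms}
\frac{\psi^{(j)}}{\psi_0^{(j)}}=1-\frac{i(E^*+1)}{\mathcal D}
\Big(\frac{E}{\chi+\beta_j}+\frac1{\tilde\chi+\beta_j}\Big),
\end{equation}
where
\begin{gather}
E=c\,e^{\alpha(x-V_gt)+i\Omega t},\label{E}\\
\mathcal D=\frac{|E|^2}{2\chi_i}+\frac{E+E^*}{2\chi_i+\alpha}+\frac1{2\chi_i+2\alpha},\\
V_g=-\chi_r,\qquad \Omega=\alpha\Big(\chi_i+\frac\alpha2\Big).\label{Om}
\end{gather}
It has width $1/\alpha$, velocity $V_g$ and period $2\pi/\Omega$. The complex constant $c\ne0$ fixes its position and oscillation phase.

The roots of Eq.~(\ref{eig}) come in pairs $\chi$, $\chi^*-i\alpha$. The substitution $\chi\to\chi^*-i\alpha$, $E\to E^*(\chi_i+\alpha)/\chi_i$ changes (\ref{kms}) only by constant phases, as observed for $N=2$ in Ref.~\cite{Che}. We show below that one root of each pair has $\chi_i>0$, and we always choose it. Then $\Omega>\alpha^2/2$.

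We call every solution (\ref{kms}) a KMS. This includes the branch that Ref.~\cite{Che} identifies with beating solitons through its limit of equal wavenumbers. For distinct wavenumbers, the total intensity $\bm a^2+\partial_x^2\ln\mathcal D$ oscillates on every branch, whereas that of a beating soliton does not \cite{CheLiu}.

Let $K(\Omega)$ be the number of distinct pairs $(\chi,\alpha)$ with frequency $\Omega$ on a given background. We call it the \emph{order of non-degeneracy}. Any two of the KMSs counted differ in width or in velocity. Let $K_N$ be the maximum of $K(\Omega)$ over all frequencies and all $N$-component backgrounds. Our main results are as follows.

(i) On every background,
\begin{equation}\label{main1}
N\le K(\Omega)\le N^2.
\end{equation}
The upper bound holds for all $\Omega>0$. The lower bound holds for all but finitely many $\Omega$, and it is an equality for large $\Omega$.

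(ii) The maximal order satisfies
\begin{equation}\label{main2}
N+2\Big\lfloor\frac{N(N+2)}8\Big\rfloor\le K_N\le N^2,
\end{equation}
and also $K_N\ge3N-2$. In particular, $K_2=4$.

(iii) At most $N$ KMSs share both their period and their width. At most $N$ share both their period and their velocity. Both bounds are attained for every $N$.

\section{Eigenvalue analysis and bounds on the number of KMSs}\label{sec3}

\subsection{KMS branches and the lower bound}\label{sec3a}

It is useful to replace $i\alpha$ in Eq.~(\ref{eig}) by an arbitrary point $\delta$ of the upper half-plane $\mathbb H$. Clearing the denominators gives a monic polynomial of degree $2N$ in $\chi$:
\begin{equation}\label{P}
P=\frac{\lambda(\chi+\delta)-\lambda(\chi)}{\delta}\prod_j(\chi+\beta_j)(\chi+\delta+\beta_j).
\end{equation}
It has no roots in the strip $-{\rm Im}\,\delta\le\chi_i\le0$. Indeed, at $\chi=-\beta_j$ and $\chi=-\beta_j-\delta$ it equals
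\[
a_j^2\prod_{l\ne j}(\beta_l-\beta_j)(\beta_l-\beta_j\pm\delta)\ne0 .
\]
Elsewhere in the strip, Eq.~(\ref{sign}) gives ${\rm Im}\,\lambda(\chi)<{\rm Im}\,\lambda(\chi+\delta)$.

If all amplitudes are scaled to zero, the roots tend to the points $-\beta_j$ and $-\beta_j-\delta$ without entering the strip. Hence \emph{exactly $N$ roots lie in $\mathbb H$}, counted with multiplicity, and $N$ lie below the strip. We denote the former by $\chi_1,\dots,\chi_N$. As the two groups never meet, symmetric functions of the $\chi_n$ are holomorphic in $\delta\in\mathbb H$. Taking $\delta=i\alpha$, we see that at most $N$ KMSs have a given width.

For $\delta=i\alpha$, the roots can be labelled continuously in $\alpha>0$. This defines $N$ branches with continuous frequencies
\begin{equation}
\Omega_n(\alpha)=\alpha\,{\rm Im}\,\chi_n+\alpha^2/2 .
\end{equation}
The roots stay bounded as $\alpha\to0$, so $\Omega_n\to0$. For large $\alpha$, multiply Eq.~(\ref{eig}) by $\chi+\beta_n$ and apply the implicit function theorem at $1/\alpha=0$. This gives convergent expansions
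\begin{equation}\label{large}
\chi_n=-\beta_n+ia_n^2/\alpha+O(\alpha^{-2}).
\end{equation}
Thus each $\Omega_n$ eventually increases strictly to infinity, and each branch takes every positive frequency.

By Eq.~(\ref{large}), all $2N$ roots are distinct for large $\alpha$. The discriminant of $P$ is therefore a nonzero polynomial in $\alpha$, and branches can meet only at finitely many widths and frequencies. At any other frequency, different branches give different KMSs, so $K(\Omega)\ge N$. For large $\Omega$, each branch contributes exactly once.

We call a KMS \emph{reversed} if its eigenvalue is a simple root and $d\Omega_n/d\alpha<0$ there. A branch that runs from $0$ to $\infty$ and crosses a level $r_n$ times downwards meets this level at least $2r_n+1$ times. Downward crossings persist when the level is changed slightly. Consequently, if there are $r$ reversed KMSs with frequency $\Omega_0$, then
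\begin{equation}\label{rule}
K(\Omega)\ge N+2r
\end{equation}
for all $\Omega\ne\Omega_0$ sufficiently close to $\Omega_0$.

\subsection{Upper bounds}\label{sec3b}

The condition on the period contains $\chi^*$. To make it holomorphic, we use the mirror background, with $\beta_j$ replaced by $-\beta_j$. Its roots in $\mathbb H$ are $\hat\chi_m(\delta)=-[\chi_m(-\delta^*)]^*$. Define
\begin{equation}\label{R}
R(\delta)=\prod_{n,m=1}^N\Big[\frac{\chi_n(\delta)+\hat\chi_m(\delta)+\delta}{2}+\frac\Omega\delta\Big].
\end{equation}
This function is holomorphic in $\mathbb H$. At $\delta=i\alpha$, the factor with $m=n$ equals $i[\Omega_n(\alpha)-\Omega]/\alpha$. Hence every KMS with frequency $\Omega$ gives a zero of $R$.

Suppose that $s$ of these KMSs have the same $\alpha$. For each of them, collect the factors in which $\chi_n$ tends to its eigenvalue $\chi$ and $\hat\chi_m$ tends to $-\chi^*$ as $\delta\to i\alpha$. These $s$ disjoint products are holomorphic near $i\alpha$ and vanish there. The product of the remaining factors is also holomorphic. The zero thus has order at least $s$, and $K(\Omega)$ does not exceed the number of zeros of $R$ counted with multiplicity.

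In Appendix~\ref{B}, we prove the following statement. \emph{Let $Z_1(\delta),\dots,Z_L(\delta)$ lie in $\mathbb H$ and have symmetric functions that are holomorphic in $\delta\in\mathbb H$. Then $\prod_k(Z_k+\Omega/\delta)$ either vanishes identically or has at most $L$ zeros in $\mathbb H$, counted with multiplicity.}

The product (\ref{R}) has this form with $L=N^2$. It does not vanish identically, since every factor has positive imaginary part at $\delta=i\alpha$ when $\alpha^2>2\Omega$. Therefore $K(\Omega)\le N^2$, which completes the proof of (i).

The KMSs with prescribed $\Omega$ and $V_g$ have distinct widths and give zeros of
\begin{equation}
\prod_{n=1}^N\Big[\chi_n(\delta)+V_g+\frac\delta2+\frac\Omega\delta\Big].
\end{equation}
The same argument with $L=N$ shows that there are at most $N$ of them.

\section{Existence diagram for two components and fourfold non-degeneracy}\label{sec4}

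Let $N=2$, $a_1=a_2=a$ and $\beta_1=-\beta_2=\beta>0$. We set $h=\alpha/2$ and $z=\chi+ih=-V_g+iy$, so that $\Omega=2hy$. Equation~(\ref{eig}) becomes
\begin{equation}\label{quartic}
z^4-2\kappa z^2+Q=0,
\end{equation}
where
\begin{gather*}
\kappa=\beta^2-a^2-h^2,\\
Q=(h^2+\beta^2)(h^2+\beta^2+2a^2).
\end{gather*}
Its solutions are $z^2=\kappa\pm\sqrt\eta$, with $\eta=a^4-4a^2\beta^2-\alpha^2\beta^2$ \cite{Che}. We now count them at fixed $\Omega$.

\subsection{Moving KMSs in the case $\eta<0$}

Here the two KMSs have opposite nonzero velocities and a common value $y^2=(\sqrt Q-\kappa)/2$. This is the pair found in Ref.~\cite{Che}. Both $Q$ and $-\kappa$ increase with $h$, so $\Omega$ increases strictly to infinity.

If $\beta\ge a/2$, then $\eta<0$ for all $h>0$, and there is exactly one pair for each $\Omega$. If $\beta<a/2$, the pair requires $h^2>h_c^2=a^4/(4\beta^2)-a^2$. At this threshold, $y^2=-\kappa=a^4/(4\beta^2)-\beta^2$. Thus there is one moving pair when $\Omega>\Omega_c$ and none otherwise, where
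\begin{equation}\label{Oc}
\Omega_c=\frac{a}{2\beta^2}\sqrt{(a^2-4\beta^2)(a^4-4\beta^4)}.
\end{equation}

\subsection{Standing KMSs in the case $\eta\ge0$}

This case requires $\beta<a/2$. Both values of $z^2$ are negative, so $V_g=0$. Put $u=y^2-h^2>0$. Since $y^2+h^2=\sqrt{u^2+\Omega^2}$, Eq.~(\ref{quartic}) is equivalent to $W(u)=0$, where
\begin{align}
W(u)={}&(u-a^2)^2+2\beta^2\sqrt{u^2+\Omega^2}\nonumber\\
&-a^4+2a^2\beta^2+\beta^4.\label{W}
\end{align}
Distinct roots give distinct widths, because $\alpha^2=2(\sqrt{u^2+\Omega^2}-u)$.

The function $W$ is strictly convex in $u$ and positive for $u\le0$. Its minimum increases strictly to infinity with $\Omega$. At $\Omega=\Omega_c$, it vanishes at $u_c=a^2-\beta^2$, and
\begin{equation}\label{slope}
W'(u_c)=-2\beta^2\Big(1-\frac{u_c}{\sqrt{u_c^2+\Omega_c^2}}\Big)<0.
\end{equation}
The minimum is therefore still negative at $\Omega_c$. Two standing KMSs exist for all $\Omega$ below a threshold $\Omega_m$ that is \emph{strictly larger} than $\Omega_c$.

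The threshold follows from $W=W'=0$. With $d=a^2-u$, the second equation reads $\sqrt{u^2+\Omega^2}=\beta^2u/d$. Hence
\begin{equation}\label{Omm}
\Omega_m=(a^2-d)\sqrt{\beta^4/d^2-1},
\end{equation}
where $0<d<\beta^2$ and
\begin{equation}
d^3-(a^2-\beta^2)^2d+2a^2\beta^4=0.
\end{equation}
This cubic is convex for $d>0$ and changes sign on $(0,\beta^2)$, so the root is unique. Table~\ref{T1} gives the resulting existence diagram.

\begin{table}[htbp]
\caption{Number of KMSs with frequency $\Omega$ for $a_1=a_2=a$ and $\beta_1=-\beta_2=\beta$.}\label{T1}
\begin{ruledtabular}
\begin{tabular}{llccc}
Wavenumber & Frequency & Standing & Moving & $K$\\
\hline
$\beta\ge a/2$ & any & 0 & 2 & 2\\
$\beta<a/2$ & $\Omega\le\Omega_c$ & 2 & 0 & 2\\
 & $\Omega_c<\Omega<\Omega_m$ & 2 & 2 & 4\\
 & $\Omega=\Omega_m$ & 1 & 2 & 3\\
 & $\Omega>\Omega_m$ & 0 & 2 & 2
\end{tabular}
\end{ruledtabular}
\end{table}

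Every background with $0<\beta<a/2$ thus has a window of fourfold non-degeneracy, and $K_2=4$. For example, $a=1$ and $\beta=1/3$ give $\Omega_c^2=385/36$. At the larger value $\Omega^2=880/81$, the function $W$ has the simple root $u=1$, so this frequency lies in the window.

Inside the window, convexity and Eq.~(\ref{slope}) imply that both roots exceed $u_c$. Since $u-u_c=\kappa-z^2$, both standing solutions lie on the branch $z^2=\kappa-\sqrt\eta$. All four solutions are therefore KMSs in the narrower classification of Ref.~\cite{Che} as well.

On this branch, $u=u_c+\sqrt\eta$ decreases with $\alpha$. At the smaller root, $W'<0$ and hence $d\Omega/du>0$. This KMS is reversed, and it remains so under small changes of the background. By Eq.~(\ref{rule}), fourfold non-degeneracy survives a small imbalance of the amplitudes.

\section{Backgrounds with quadratically many KMSs of one period}\label{sec5}

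According to Eq.~(\ref{rule}), we need backgrounds with many reversed KMSs. We first express this property through the orientation of a map of the plane.

\subsection{Reduction to a polynomial equation}\label{sec5a}

At fixed $\Omega$, Eq.~(\ref{Om}) gives
\begin{equation}
\tilde\chi=\Phi(\chi)=\chi_r+i\sqrt{\chi_i^2+2\Omega}.
\end{equation}
The KMSs are the zeros in $\mathbb H$ of $\lambda(\chi)-\lambda(\Phi(\chi))$. Put $\Delta=\lambda'(\chi)-\lambda'(\tilde\chi)$. The derivatives of this map with respect to $\chi_r$ and $\chi_i$ are $\Delta$ and $i\Delta+i\alpha\lambda'(\tilde\chi)/\tilde\chi_i$. Its Jacobian $J$ vanishes if $\Delta=0$. Otherwise, the root is simple and $d\chi/d\alpha=i\lambda'(\tilde\chi)/\Delta$ along its branch. Thus
\begin{equation}\label{J}
J=|\Delta|^2\Big[1+\frac{\alpha}{\tilde\chi_i}{\rm Re}\frac{\lambda'(\tilde\chi)}\Delta\Big]
=\frac{|\Delta|^2}{\tilde\chi_i}\frac{d\Omega_n}{d\alpha}.
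\end{equation}
Reversed KMSs are exactly the zeros with $J<0$.

Backgrounds are conveniently specified by Blaschke products
\begin{equation}\label{Bl}
B(\chi)=\prod_{k=0}^{N}b(\chi;\xi_k),\qquad b(\chi;\xi)=\frac{\chi-\xi}{\chi-\xi^*},
\end{equation}
with arbitrary $\xi_k\in\mathbb H$. The function $i(1+B)/(1-B)$ is a real rational function of degree $N+1$. It maps $\mathbb H$ to itself and has a pole at infinity. All its poles are therefore simple, and the finite ones are real with negative residues:
\begin{equation}\label{Blam}
i\frac{1+B}{1-B}=c_0+c_1\Big(\chi-\sum_{j=1}^N\frac{a_j^2}{\chi+\beta_j}\Big),
\end{equation}
where $c_0$ is real and $c_1>0$. This identity defines an $N$-component background. Since $B$ is a M\"obius function of $\lambda$, we may use $B(\chi)-B(\Phi(\chi))$ to find both the KMSs and the signs of $J$.

Let $n>m\ge1$ and $n+m=N+1$. Take polynomials $F$ and $G$ of degrees $n$ and $m$ whose leading coefficients obey
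\begin{equation}\label{phase}
i^{\,n+m}F_n/G_m>0.
\end{equation}
In Appendix~\ref{C1}, we place $n$ zeros of $B$ near $i$ and $m$ zeros near $iY$, and let $Y\to\infty$. After rescaling, $B(\chi)-B(\Phi(\chi))$ converges, with its first derivatives, to
\begin{equation}\label{H}
H(w)=F(w)-G(w_r),\qquad w_r={\rm Re}\,w.
\end{equation}
Any finite set of zeros of $H$ with negative Jacobian persists for large finite $Y$. It gives the same number of exact reversed KMSs with one frequency.

Equation~(\ref{H}) resembles the equations studied in the theory of harmonic polynomials, from which we borrow two ideas. One is to count zeros by orientation \cite{KS}. The other is to create many zeros by crossing two families of curves \cite{Wil}. For $m=1$, $H$ is itself harmonic, and the existence of examples with $n-1$ reversed zeros is due to Geyer \cite{Geyer}.

\subsection{Chebyshev backgrounds}

Let $T_n$ be the Chebyshev polynomial of degree $n$. We choose
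\begin{equation}\label{cheb}
\begin{split}
&F(w)=T_n(-iw),\qquad G(s)=C\,g(s),\\
&g(s)=\pm s(s-1)\cdots(s-m+1),
\end{split}
\end{equation}
with a large constant $C>0$. Introduce conformal coordinates $w=i\cos(\theta+i\tau)$, where $0<\theta<\pi$. Then $w_r=\sin\theta\sinh\tau$ and
\begin{equation}
\begin{split}
{\rm Re}\,H&=\cos n\theta\cosh n\tau-Cg(w_r),\\
{\rm Im}\,H&=-\sin n\theta\sinh n\tau.
\end{split}
\end{equation}
The imaginary part vanishes on the curves $\theta=\theta_k=k\pi/n$, $k=1,\dots,n-1$. Each curve is parametrized by $w_r\in\mathbb R$, and on it the remaining equation is
\begin{equation}\label{cross}
g(w_r)=(-1)^k\cosh(n\tau)/C.
\end{equation}
For large $C$, there is a solution near each simple root $w_r=l$ of $g$, where $l=0,\dots,m-1$. The Jacobian of $H$ with respect to $(\theta,\tau)$ at this solution is
\[
n\sinh n\tau\big[n\sinh n\tau-(-1)^kCg'(w_r)\sin\theta_k\cosh\tau\big].
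\]
The term containing $C$ dominates, so the sign of the Jacobian is that of
\begin{equation}\label{sgn}
-(-1)^k\,w_r\,g'(l).
\end{equation}

For $l=0$, Eq.~(\ref{cross}) shows that $w_r$ is nonzero and has the sign of $(-1)^kg'(0)$. All these $n-1$ zeros have negative Jacobian. For $l\ge1$, we have $w_r>0$, and the sign (\ref{sgn}) alternates in both $k$ and $l$. The number of zeros with negative Jacobian is thus at least
\begin{equation}\label{r}
n-1+\Big\lfloor\frac{(n-1)(m-1)}2\Big\rfloor=\Big\lfloor\frac{(n-1)(m+1)}2\Big\rfloor .
\end{equation}

It remains to satisfy condition (\ref{phase}). Here $F_n=2^{n-1}i^{-n}$, so for even $m$ it suffices to choose the sign $(-1)^{m/2}$ in Eq.~(\ref{cheb}). For $m=1$, we take $g(s)=s$ and replace $H(w)$ by
\begin{align*}
e^{i\gamma}H(e^{i\gamma}w)={}&e^{i\gamma}F(e^{i\gamma}w)\\
&+\tfrac12C(1-e^{2i\gamma})w-Cw_r .
\end{align*}
This again has the form (\ref{H}), and the signs of the Jacobians are unchanged. The coefficient $F_n$ is multiplied by $e^{i(n+1)\gamma}$, so a suitable real $\gamma$ gives (\ref{phase}).

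Combining Eqs.~(\ref{rule}) and (\ref{r}), we obtain
\begin{equation}\label{low}
K_N\ge N+2\Big\lfloor\frac{(N-m)(m+1)}2\Big\rfloor
\end{equation}
whenever $1\le m\le N/2$ and $m$ is either $1$ or even. The choice $m=1$ gives $K_N\ge3N-2$, which implies the lower bound in (\ref{main2}) for $N=2,3$. For $N\ge4$, take $m=2\lfloor N/4\rfloor$. Then
\[
4(N-m)(m+1)=(N+1)^2-e^2,
\]
where $e=-1,0,1,2$ for $N\equiv0,1,2,3\pmod4$, respectively. In each case, the integer part in (\ref{low}) equals $\lfloor N(N+2)/8\rfloor$. The case $N=1$ follows from (i). This proves (ii). The first values are listed in Table~\ref{T2}.

\begin{table}[htbp]
\caption{Bounds on the maximal number $K_N$ of KMSs with one period.}\label{T2}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
$N$ & 1&2&3&4&5&6&7&8\\
\hline
Lower bound & 1&4&7&10&13&18&21&28\\
Upper bound & 1&4&9&16&25&36&49&64
\end{tabular}
\end{ruledtabular}
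\end{table}

\section{Multi-KMS solutions and periodic bound states}\label{sec6}

All the KMSs counted by $K(\Omega)$ can be present in a single wave field. Take any collection of distinct KMSs with a common frequency, and label their parameters by $k$. Define the weights $e_k(\chi_k)=E_k$ and $e_k(\tilde\chi_k)=1$, with $E_k$ given by Eq.~(\ref{E}). Their nonlinear superposition has the known determinant form \cite{LZ,Che}
\begin{equation}\label{multi}
\psi^{(j)}=\psi_0^{(j)}\,\det M^{(j)}/\det M,
\end{equation}
where
\begin{equation}\label{M}
\begin{split}
M_{kl}&=\sum_{\mu,\nu}\frac{i\,e_k(\mu)e_l(\nu)^*}{\mu-\nu^*},\\
M^{(j)}_{kl}&=\sum_{\mu,\nu}\frac{i\,e_k(\mu)e_l(\nu)^*}{\mu-\nu^*}\,\frac{\nu^*+\beta_j}{\mu+\beta_j}.
\end{split}
\end{equation}
The sums run over $\mu\in\{\chi_k,\tilde\chi_k\}$ and $\nu\in\{\chi_l,\tilde\chi_l\}$. Appendix~\ref{A} shows that this solution is regular, even when some spectral parameters coincide. As $t\to\pm\infty$, it separates into groups of KMSs with equal velocities. Collisions between the groups change only the constants $c_k$ and the phases of the components.

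If all the KMSs have the same velocity, the ratio in Eq.~(\ref{multi}) depends only on $x-V_gt$ and $e^{i\Omega t}$. The solution is then a bound state whose amplitude profile is \emph{strictly periodic} in the moving frame. Each constituent has its own free position and oscillation phase. In the window $\Omega_c<\Omega<\Omega_m$ of Table~\ref{T1}, the fourth-order solution describes two KMSs passing in opposite directions through such a bound state of two standing KMSs.

For general $N$, the constituents can be prescribed in advance. We prove in Appendix~\ref{C2} that \emph{any $N$ triples $(\alpha_k,V_{g,k},\Omega_k)$ with $\alpha_k>0$ and $\Omega_k>\alpha_k^2/2$ are realized by KMSs on one background with at most $N$ components}.

Apply this first to a common $\Omega$, a common $\alpha<\sqrt{2\Omega}$ and any $N$ distinct velocities. Apply it next to a common $\Omega$, a common velocity and any $N$ distinct values $\alpha_k<\sqrt{2\Omega}$. In both cases, the bounds of Sec.~\ref{sec3} force the background to have exactly $N$ components. This proves (iii). The first family extends the pair of Ref.~\cite{Che} to $N$ KMSs. The second gives periodic vector molecules, on backgrounds with distinct wavenumbers, that contain the largest possible number of KMSs with one frequency.

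\section{Conclusions}

We have shown that a plane wave with $N$ distinct wavenumbers supports between $N$ and $N^2$ KMSs of a generic period. Non-degeneracy therefore requires neither equal amplitudes nor a threshold in the relative wavenumber, once the widths are allowed to differ. The count exceeds $N$ near frequencies at which some KMS oscillates more slowly as it becomes narrower. This mechanism gives the exact maximum of four for two components, and quadratic growth for many components. Fixing the width or the velocity as well reduces the maximum to exactly $N$.

The exact value of $K_N$ for $N\ge3$ is not determined here. Our two bounds differ by a factor that tends to four. We have also not studied the stability or the excitation of these solutions.

\appendix

\section{Multi-KMS solutions}\label{A}

We verify Eq.~(\ref{multi}) using the standard binary Darboux transformation \cite{MS}. Let $\varphi$ be the column with entries
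\[
\varphi_k=c_ke^{\vartheta(\chi_k)}+e^{\vartheta(\tilde\chi_k)},\qquad
\vartheta(\chi)=i\chi(x+\chi t/2),
\]
and let $f_j=a_je^{i\beta_jx-i\beta_j^2t/2}$. Define
\begin{equation}
\mathsf M=\int_x^\infty\varphi\varphi^\dagger dx',\qquad s_j=\int_x^\infty\varphi f_j\,dx'.
\end{equation}
At a common frequency, distinct KMSs have distinct $\chi_k$. In a nontrivial linear combination of the $\varphi_k$, an exponent $\chi_k$ with the smallest imaginary part occurs only once. The $\varphi_k$ are thus linearly independent, and $\mathsf M$ is positive definite.

Put $v=\varphi^\dagger\mathsf M^{-1}$, $\rho=v\varphi$ and
\begin{equation}\label{dt}
\psi^{(j)}=e^{i\bm a^2t}(f_j-vs_j).
\end{equation}
We have $1-vs_j/f_j=\det(\mathsf M-s_j\varphi^\dagger/f_j)/\det\mathsf M$. Evaluating the integrals and removing common row and column factors gives Eq.~(\ref{multi}). For one KMS, it gives Eq.~(\ref{kms}).

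Let $\mathcal L=i\partial_t+\frac12\partial_x^2$. From $\mathcal L\varphi^\dagger=\mathcal Lf_j=0$, we obtain
\begin{gather*}
\mathsf M_x=-\varphi\varphi^\dagger,\qquad
\mathsf M_t=\tfrac i2(\varphi_x\varphi^\dagger-\varphi\varphi_x^\dagger),\\
s_{j,x}=-\varphi f_j,\qquad \mathcal Ls_j=-\varphi_xf_j,\\
v_x=\varphi_x^\dagger\mathsf M^{-1}+\rho v,\qquad
\rho_x=2{\rm Re}(v\varphi_x)+\rho^2 .
\end{gather*}
These relations give
\begin{gather*}
\mathcal Lv=\tfrac12[2{\rm Re}(v\varphi_x)+\rho^2+\rho_x]v=\rho_xv,\\
\mathcal L(vs_j)=\rho_xvs_j-(v_x\varphi+v\varphi_x)f_j .
\end{gather*}
Hence
\begin{equation}\label{lin}
\mathcal L\psi^{(j)}+(\bm a^2-\rho_x)\psi^{(j)}=0.
\end{equation}

Next, let $\Lambda={\rm diag}\,[\lambda(\chi_k)]$. We use $\lambda(\chi_k)=\lambda(\tilde\chi_k)$, Eq.~(\ref{lam}) and the identity
\[
\sum_j\frac{a_j^2}{(\mu+\beta_j)(\nu^*+\beta_j)}=\frac{\lambda(\mu)-\lambda(\nu)^*}{\mu-\nu^*}-1
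\]
to find
\begin{gather*}
\sum_jf_j^*s_j=\varphi_x-i\Lambda\varphi,\\
\sum_js_js_j^\dagger=-i(\Lambda\mathsf M-\mathsf M\Lambda^*)-\varphi\varphi^\dagger .
\end{gather*}
When these are inserted in $\sum_j|f_j-vs_j|^2$, the terms containing $\Lambda$ cancel, because $\mathsf Mv^\dagger=\varphi$. What remains is
\begin{equation}
\sum_j|\psi^{(j)}|^2=\bm a^2-\rho_x=\bm a^2+\partial_x^2\ln\det\mathsf M .
\end{equation}
Together with Eq.~(\ref{lin}), this proves Eq.~(\ref{eq1}).

Finally, let $t\to\pm\infty$ with $x-Vt$ fixed. For each KMS $l$ whose velocity differs from $V$, $|E_l|$ tends to $0$ or $\infty$. After rescaling, its row and column in (\ref{M}) retain a single eigenvalue $\xi_l$. These eigenvalues are distinct. Indeed, different velocities give different real parts, while within one velocity group the retained values are all $\chi_l$ or all $\Phi(\chi_l)$. We eliminate these rows and columns using
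\[
\frac1{\mu-\nu^*}-\frac{\xi-\xi^*}{(\mu-\xi^*)(\xi-\nu^*)}=\frac{b(\mu;\xi)\,b(\nu;\xi)^*}{\mu-\nu^*}.
\]
The result is Eq.~(\ref{multi}) for the KMSs with velocity $V$, multiplied by the phase $\prod_l(\xi_l^*+\beta_j)/(\xi_l+\beta_j)$. Each $c_k$ is multiplied by the finite nonzero factor $\prod_lb(\chi_k;\xi_l)/b(\tilde\chi_k;\xi_l)$.

\section{Counting the zeros of the products}\label{B}

We prove the statement used in Sec.~\ref{sec3b}. The variable $\zeta=b(-\Omega/\delta;i)$ maps $\mathbb H$ conformally onto the unit disc. The points $\zeta_k=b(Z_k;i)$ also lie in this disc. For $0\le r\le1$, the function
\begin{equation}
R_r(\zeta)=\prod_{k=1}^L(\zeta-r\zeta_k)
\end{equation}
is holomorphic in the disc, being symmetric in the $Z_k$. Moreover, $R_1$ equals $\prod_k(Z_k+\Omega/\delta)$ times a nonvanishing holomorphic function.

Fix $r<1$. None of the functions $R_{r'}$ with $0\le r'\le r$ vanishes for $r<|\zeta|<1$. By the argument principle, $R_r$ has the same number of zeros as $R_0=\zeta^L$, namely $L$. As $r\to1$, $R_r$ converges uniformly to $R_1$. By Hurwitz's theorem, $R_1$ either vanishes identically or has at most $L$ zeros.

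\section{Construction of the backgrounds}\label{C}

\subsection{Two clusters of zeros}\label{C1}

Write $F(w)=F_n\prod_k(w-p_k)$ and $G(s)=G_m\prod_l(s-q_l)$. For large $Y$, set $\Omega=(Y^2-1)/2$ and define $\sigma>0$ by
\begin{equation}\label{sigma}
(\sigma/2)^{n-m}Y^m=i^{\,n+m}F_n/G_m .
\end{equation}
This is possible by (\ref{phase}). Since $n>m\ge1$, we have $\sigma\to0$ as $Y\to\infty$. We take
\begin{equation}
B(\chi)=\prod_{k=1}^nb(\chi;i+\sigma p_k)\prod_{l=1}^mb(\chi;iY+\sigma q_l).
\end{equation}
All its zeros lie in $\mathbb H$ for large $Y$.

Let $\chi=i+\sigma w$, with $w=w_r+iw_i$ in a fixed bounded set. Then $\Phi(\chi)=iY+\sigma(w_r+i\epsilon)$, where
\[
\epsilon=\frac{2w_i+\sigma w_i^2}{Y+\sqrt{Y^2+2\sigma w_i+\sigma^2w_i^2}}=O(1/Y).
\]
At $\chi$, the factors from the first cluster equal $\sigma(w-p_k)/[2i+O(\sigma)]$, and those from the second equal $-1+O(1/Y)$. At $\Phi(\chi)$, the factors from the first cluster equal $1+O(1/Y)$, and those from the second equal $\sigma(w_r+i\epsilon-q_l)/[2iY+O(\sigma)]$. Therefore
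\begin{align}
B(\chi)&=\frac{(-1)^m}{F_n}\Big(\frac\sigma{2i}\Big)^n[F(w)+o(1)],\\
B(\Phi(\chi))&=\frac1{G_m}\Big(\frac\sigma{2iY}\Big)^m[G(w_r)+o(1)].
\end{align}
The error terms and their first derivatives in $w_r$ and $w_i$ are uniformly $O(\sigma+1/Y)$. The two prefactors coincide by Eq.~(\ref{sigma}). Dividing the difference by this common constant, which does not change the sign of a Jacobian, gives the limit (\ref{H}). By the implicit function theorem, zeros of $H$ with negative Jacobian persist for large $Y$ and keep their orientation.

\subsection{Backgrounds with $N$ prescribed KMSs}\label{C2}

The prescribed triples define points of $\mathbb H$,
\[
\chi_k=-V_{g,k}+i\Big(\frac{\Omega_k}{\alpha_k}-\frac{\alpha_k}2\Big),\qquad\tilde\chi_k=\chi_k+i\alpha_k .
\]
By Eq.~(\ref{Blam}), it suffices to find a nonconstant Blaschke product of degree at most $N+1$ with $B(\chi_k)=B(\tilde\chi_k)$ for all $k$. We use the combination of Pick interpolation and the Borsuk-Ulam theorem introduced by Fisher and Micchelli \cite{FM}.

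Pick's theorem \cite{Garnett} has the following consequence. Given values, not all zero, at $N+2$ distinct points of $\mathbb H$, there is a unique bounded holomorphic interpolant of smallest supremum norm. It is a nonzero constant times a Blaschke product of degree at most $N+1$.

Fix these points. Prescribe the value $0$ at the first and the values $\bm d\in\mathbb C^{N+1}$, $|\bm d|=1$, at the others. Denote the minimal interpolant by $S_{\bm d}$. Uniqueness gives $S_{-\bm d}=-S_{\bm d}$. The minimal supremum is a norm of the data, so it is continuous in $\bm d$. Montel's theorem and uniqueness then show that $S_{\bm d}$ depends continuously on $\bm d$, uniformly on compact sets. Thus
\[
\bm d\mapsto\big(S_{\bm d}(\chi_k)-S_{\bm d}(\tilde\chi_k)\big)_{k=1}^N
\]
is an odd continuous map from a sphere of dimension $2N+1$ to $\mathbb R^{2N}$. By the Borsuk-Ulam theorem, it has a zero.

The corresponding $S_{\bm d}$ vanishes at the first point but not identically, so it is nonconstant. It is not injective, so its degree lies between $2$ and $N+1$. Setting $B=S_{\bm d}/S_{\bm d}(\infty)$ in Eq.~(\ref{Blam}) gives the required background.

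\end{document}
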